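\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\rR}{{\mathcal R}}

\begin{document}
\title[A short proof for generalized cluster complexes]
{A short proof of the shellability and higher Cohen-Macaulay
connectivity of generalized cluster complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.A. Athanasiadis and E. Tzanaki proved that the generalized cluster
complex $\Delta^m (\Phi)$ of a finite root system $\Phi$ stays pure and
shellable, with no loss of dimension, when up to $m$ vertices are
deleted. They proved the same for its positive part and up to $m-1$
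vertices. We derive both statements from the definition of the complex
and classical facts about reflection groups. The proof is a single
induction, in which vertices are removed in a fixed order and dimension
is controlled by the linear span of those that remain. No result on the
case $m=1$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

To a finite root system $\Phi$ of rank $n$ and an integer $m \ge 0$,
S. Fomin and N. Reading \cite{FR} attached a simplicial complex
$\Delta^m (\Phi)$, the generalized cluster complex. Its vertices are the
negative simple roots and $m$ colored copies of the positive roots. The
latter induce a subcomplex $\Delta^m_+ (\Phi)$, the positive part. For
$m=1$ one recovers the cluster complex of S. Fomin and A. Zelevinsky
\cite{FZ}.

Following K. Baclawski \cite{Ba}, call a complex
\emph{$k$-Cohen-Macaulay} if deleting fewer than $k$ vertices always
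leaves a Cohen-Macaulay complex of the original dimension. The purpose
of this paper is to give a short proof of the following theorem of
C.A. Athanasiadis and E. Tzanaki \cite[Theorem 1.1]{AT}.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\itemsep=0pt
\item[(i)] Deleting at most $m$ vertices from $\Delta^m (\Phi)$ leaves a
pure shellable complex of dimension $n-1$.

\item[(ii)] For $m \ge 1$, deleting at most $m-1$ vertices from
$\Delta^m_+ (\Phi)$ leaves a pure shellable complex of dimension $n-1$.
\end{enumerate}
Consequently $\Delta^m (\Phi)$ is $(m+1)$-Cohen-Macaulay,
$\Delta^m_+ (\Phi)$ (for $m \ge 1$) is $m$-Cohen-Macaulay, and each has
the homotopy type of a wedge of $(n-1)$-spheres.
\end{theorem}

The proof in \cite{AT} is a reduction to the case $m=1$ and draws on
four earlier theorems. The first is Tzanaki's description \cite{Tz} of
the faces in terms of the reflection length order. The second and third
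concern certain subcomplexes $\Delta_+ (w)$ of $\Delta^1_+ (\Phi)$,
indexed by noncrossing partitions: they triangulate simplices, as shown
by T. Brady and C. Watt \cite[Corollary 7.7]{BW}, and they are shellable
\cite[Theorem 7.1]{ABMW}. The fourth is the restriction of compatibility
to parabolic subsystems \cite[Theorem 3.7]{FR}, which is proved there by
means of the classification of root systems.

A different approach is due to C. Stump, H. Thomas and N. Williams. They
realize $\Delta^m (\Phi)$ as a subword complex for the positive Artin
monoid and deduce that it is vertex decomposable
\cite[Theorem 5.6.1]{STW}, extending the argument of \cite{CLS, KM} for
$m=1$. That theorem concerns the complex with no vertices deleted. We
know of no earlier proof of all of Theorem \ref{thm:main} besides the
original one.

The proof below uses none of these results. Apart from the definition of
$\Delta^m (\Phi)$ and generalities on complexes and chambers, it needs
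only the two classical facts recalled in Proposition \ref{prop:classical}.
From \cite{AT} we keep two ideas: to reduce, by rotation, to vertex sets
which contain a whole color, and to strip off extreme vertices one at a
time. In \cite{AT} the stripping stops when one color is left, and the
theorems on $\Delta_+ (w)$ take over. Our observation is that it can go
on to the end. All that has to be checked is that passing to the link of
the last vertex lowers the linear rank by exactly one, and this can be
seen by following the rays of a chamber along a gallery (Lemma
\ref{lem:rank}). The negative simple roots are treated as part of an
extra color, so that one induction yields both parts of the theorem. It
shows that all the complexes in question are vertex decomposable;
compare \cite[Remark 3.4]{AT}.

Section \ref{pre} gives the definitions and translates compatibility
into linear algebra. Its three lemmas are variants of known statements,
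credited where they appear, and each is proved in full. Section
\ref{proof} contains the proof of Theorem \ref{thm:main}.

\section{Background}
\label{pre}

\subsection{Simplicial complexes.}
\label{pre1}
We write $\Delta_X$ for the subcomplex of a simplicial complex $\Delta$
induced on a set $X$ of vertices. A complex is \emph{vertex
decomposable} if it is pure and either equals $\{\emptyset\}$ or has a
vertex whose link and deletion are both vertex decomposable. This
property implies shellability and is preserved by joins
\cite[Section 2]{PB}. A pure shellable complex is Cohen-Macaulay, over
$\ZZ$ and over every field, and has the homotopy type of a wedge of
spheres of its own dimension \cite{Bj}.

\subsection{Generalized cluster complexes.}
\label{pre2}
For reducible $\Phi$, the complexes $\Delta^m (\Phi)$ and
$\Delta^m_+ (\Phi)$ are by definition the joins of those of the
irreducible components. The complex $\Delta^0 (\Phi)$ is the simplex on
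the $n$ negative simple roots. Until the proof of Theorem \ref{thm:main}
we therefore assume that $\Phi$ is irreducible and that $m \ge 1$.

Let $\Phi$ span $\RR^n$ and let $W$ be its reflection group. Root
lengths play no role, so we take all roots to be unit vectors. The
reflection in $\alpha^\perp$ is denoted by $R(\alpha)$. Fix a positive
system $\Phi^+$ and number its simple system
$\Pi = \{\alpha_1,\dots,\alpha_n\}$ so that
$\Pi_+ = \{\alpha_1,\dots,\alpha_s\}$ and
$\Pi_- = \{\alpha_{s+1},\dots,\alpha_n\}$ are orthonormal sets. Let
$R_\pm$ be the product of the reflections $R(\alpha)$ with
$\alpha \in \Pi_\pm$. Let $\tau_\pm$ be the involution of
$\Phi^+ \cup (-\Pi)$ which fixes the elements of $-\Pi_\mp$ and acts as
$R_\pm$ on all others, and set $\rR = \tau_- \tau_+$.

The vertex set $\Phi^m_{\ge -1}$ consists of $-\Pi$ and the colored
roots $\alpha^k$, where $\alpha \in \Phi^+$ and $1 \le k \le m$. It
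carries a permutation $\rR_m$, defined as follows. If $k<m$, then
$\rR_m (\alpha^k) = \alpha^{k+1}$. A vertex $\alpha^m$, or a vertex
$\alpha \in -\Pi$, is sent to $\rR(\alpha)$, which is given color $1$ if
it is positive. \emph{Compatibility} is the unique symmetric relation on
$\Phi^m_{\ge -1}$ with the following properties \cite[Theorem 3.4]{FR}:
\begin{enumerate}
\itemsep=0pt
\item[(C1)] two vertices are compatible exactly when their images under
$\rR_m$ are;
\item[(C2)] $-\alpha_i$ is compatible with exactly those vertices whose
expansion in simple roots does not involve $\alpha_i$.
\end{enumerate}
The faces of $\Delta = \Delta^m (\Phi)$ are the sets of pairwise
compatible vertices. Thus $\rR_m$ is an automorphism of $\Delta$.
Deleting the vertices in $-\Pi$ gives $\Delta^m_+ (\Phi)$.

\subsection{Chambers and the operator $\mu$.}
\label{pre3}
The reflecting hyperplanes of a root system cut its span into closed
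simplicial cones, the \emph{chambers}. By a \emph{ray} of a chamber we
mean an extreme ray. If only one reflecting hyperplane separates two
chambers, then they are mirror images in it, and it contains all rays of
each but one.

Let $\omega_1,\dots,\omega_n$ be the basis dual to
$\alpha_1,\dots,\alpha_n$, which spans the fundamental chamber $C$.
Reading the indices of the $\alpha_i$ and $\omega_i$ modulo $n$, put
\[ g_i = R(\alpha_1) \cdots R(\alpha_i), \qquad
   \rho_i = g_{i-1} (\alpha_i), \qquad C_i = g_i (C), \]
where $g_0 = I$. The element $\gamma = g_n = R_+ R_-$ is a Coxeter
element and $\rho_{i+n} = \gamma (\rho_i)$. Let $N = |\Phi^+|$.

\begin{proposition}
\label{prop:classical}
\begin{enumerate}
\itemsep=0pt
\item[(i)] $\Phi^+ = \{\rho_1,\dots,\rho_N\}$.
\item[(ii)] For every $w \in W$, the orthogonal complement of the fixed
space of $w$ is spanned by roots. \qed
\end{enumerate}
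\end{proposition}

Part (i) is due to R. Steinberg \cite{St}; see also
\cite[Section 3]{BW}. Part (ii) holds because $w$ is a product of
reflections in $W$ which fix its fixed space pointwise
\cite[Theorem 1.12]{Hu}.

The only reflecting hyperplane separating $C_{i-1}$ from $C_i$ is
$\rho_i^\perp$. Hence, for $0 \le i \le N$, interior points of $C_i$ have
negative inner product with $\rho_1,\dots,\rho_i$ and positive inner
product with $\rho_{i+1},\dots,\rho_N$. The next lemma collects some
computations of Brady and Watt \cite[Section 3]{BW}.

\begin{lemma}
\label{lem:mu}
The map $I - \gamma$ is invertible, and $\mu = 2(I-\gamma)^{-1}$
satisfies:
\begin{enumerate}
\itemsep=0pt
\item[(i)] $\mu(\rho_i) \in C_{i-1}$ for all $i \ge 1$, and
$\mu(\rho_i) = \omega_i$ for $1 \le i \le n$;
\item[(ii)] $\mu(\alpha) \cdot \alpha = 1$ and
$R(\alpha) \mu(\alpha) = \gamma \mu(\alpha)$ for $\alpha \in \Phi^+$;
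\item[(iii)] $\gamma \mu(x) \cdot y = - \mu(y) \cdot x$ for
$x, y \in \RR^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_i = g_{i-1} (\omega_i)$. Then $\mu_i \in C_{i-1}$ and
$\mu_i \cdot \rho_i = 1$. All simple reflections other than
$R(\alpha_i)$ fix $\omega_i$. Therefore $\mu_i = \omega_i$ for $i \le n$
and, for all $i$,
\[ \gamma (\mu_i) = g_{i+n-1} (\omega_i) = g_i (\omega_i)
   = \mu_i - 2 \rho_i = R(\rho_i) \mu_i. \]
Thus $I - \gamma$ is onto and $\mu(\rho_i) = \mu_i$, which proves (i)
and (ii). For (iii), put $a = \mu(x)$ and $b = \mu(y)$. Then
$2 \gamma a \cdot y = \gamma a \cdot (b - \gamma b)
= (\gamma a - a) \cdot b = -2 x \cdot b$.
\end{proof}

\subsection{Generalized cluster complexes via the operator $\mu$.}
\label{pre4}
For $1 \le i \le n$ we rename the vertex $-\alpha_i$ as $\rho_i^{m+1}$
and say that it has color $m+1$. Every vertex now has the form
$v = \rho_i^k$, and we write $\bar{v} = \rho_i$. We order the vertices
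first by color and then by index:
\[ \rho_1^1 < \cdots < \rho_N^1 < \ \cdots \ <
   \rho_1^m < \cdots < \rho_N^m < \rho_1^{m+1} < \cdots < \rho_n^{m+1}. \]
The following criterion is a variant of the one in \cite[Section 3]{Tz}
and, for $m=1$, in \cite[Section 8]{BW}. The position given to $-\Pi$ is
that of the shifted projective modules in the $m$-cluster category
\cite{Th, Zh}.

\begin{lemma}
\label{lem:compatible}
Every $\rR_m$-orbit meets $-\Pi$. Two vertices $u < v$ are compatible if
and only if $\mu(\bar{v}) \cdot \bar{u} = 0$.
\end{lemma}

\begin{proof}
For $i \le s$ we have $\rho_i = \alpha_i$, so that
$\rR(\rho_i) = -\alpha_i$. For $s < i \le N$ we have
$\rR(\rho_i) = R_- R_+ (\rho_i) = \gamma^{-1} (\rho_i)$. This equals
$\rho_{i-n}$ if $i > n$. It equals $-\alpha_i$ if $i \le n$, since then
$\rho_i = R_+ (\alpha_i)$. Hence, for $1 \le k \le m$,
\begin{equation}
\label{eq:rotation}
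\rR_m (\rho_i^k) \ = \
\begin{cases}
\rho_i^{k+1}, & \text{if $k < m$ or $i \le n$,} \\
\rho_{i-n}^1, & \text{if $k = m$ and $i > n$.}
\end{cases}
\end{equation}
Repeated application of $\rR_m$ thus brings any vertex to color $m+1$,
which is the first assertion.

Suppose that $u < v$ both have color at most $m$. If they fall under the
same case of (\ref{eq:rotation}), then $\rR_m$ preserves their order. It
also preserves the number $\mu(\bar{v}) \cdot \bar{u}$, because $\gamma$
is orthogonal and commutes with $\mu$. Otherwise $u$ falls under the
first case and $v$ under the second. Then $\rR_m$ reverses their order,
and by Lemma \ref{lem:mu} (iii) the number attached to the new pair is
\[ \mu(\bar{u}) \cdot \gamma^{-1} (\bar{v})
   = - \mu(\bar{v}) \cdot \bar{u}. \]
In view of (C1), we may therefore apply $\rR_m$ until the larger vertex
has color $m+1$. So let $v$ be the vertex $-\alpha_j$, for which
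$\mu(\bar{v}) = \omega_j$. If $u$ has color at most $m$, the claim is
(C2). If $u$ is the vertex $-\alpha_i$ with $i<j$, then $u$ and $v$ are
compatible by (C2), and $\omega_j \cdot \rho_i = 0$ because $\rho_i$
lies in the span of $\alpha_1,\dots,\alpha_i$.
\end{proof}

\begin{example}
In type $A_2$, the positive roots orthogonal to $\mu(\rho_1)$,
$\mu(\rho_2)$ and $\mu(\rho_3)$ are $\rho_3$, $\rho_1$ and $\rho_2$,
respectively. Number the vertices $1, 2,\dots,3m+2$ in increasing order.
Then $\Delta$ is the graph in which $a<b$ are adjacent when
$b - a \equiv 1 \pmod 3$.
\end{example}

To a face $\sigma$ of $\Delta$ we associate the subspace
\[ U_\sigma = \{ x \in \RR^n : \mu(\bar{v}) \cdot x = 0 \
   \text{for all} \ v \in \sigma \}. \]
For $m=1$, the description of $U_\sigma^\perp$ as a fixed space in the
next proof can be found in the proof of \cite[Lemma 3.9]{BW}.

\begin{lemma}
\label{lem:span}
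For every face $\sigma$, the space $U_\sigma$ is spanned by roots.
\end{lemma}

\begin{proof}
Let $v_1 < \cdots < v_k$ be the elements of $\sigma$ and let
$w = R(\bar{v}_k) \cdots R(\bar{v}_1)$. We apply $w$ to
$\mu(\bar{v}_j)$, using Lemmas \ref{lem:mu} and \ref{lem:compatible}.
The factors $R(\bar{v}_i)$ with $i<j$ fix this vector, $R(\bar{v}_j)$
sends it to $\gamma \mu(\bar{v}_j)$, and the factors with $i>j$ fix the
result. So $w$ and $\gamma$ agree on the span of the $\mu(\bar{v}_j)$,
which is $U_\sigma^\perp$. Conversely, if $wx = \gamma x$, then
$(I - \gamma) x = x - wx$ lies in the span of the $\bar{v}_j$, and hence
$x \in U_\sigma^\perp$. Thus $U_\sigma^\perp$ is the fixed space of
$w^{-1} \gamma$, and Proposition \ref{prop:classical} (ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{proof}

The \emph{span} of a set $X$ of vertices is the linear span of
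$\{\bar{u} : u \in X\}$, and $\rk(X)$ denotes its dimension. We call $X$
\emph{admissible} if there is a face $\sigma$ of $\Delta$, called a
\emph{witness}, such that:
\begin{enumerate}
\itemsep=0pt
\item[(a)] each $u \in X$ precedes all elements of $\sigma$ and
satisfies $\bar{u} \in U_\sigma$;
\item[(b)] each vertex $u$ of color $1$ which precedes some element of
$X$ and satisfies $\bar{u} \in U_\sigma$ belongs to $X$.
\end{enumerate}
By (a) and Lemma \ref{lem:compatible}, the set $\sigma \cup \{u\}$ is
then a face for every $u \in X$. Any set containing all vertices of
color $1$ is admissible, with witness $\emptyset$, and has rank $n$. The
theorem will come from this special case of the next statement.

\begin{proposition}
\label{prop:main}
If $X$ is admissible, then $\Delta_X$ is vertex decomposable of
dimension $\rk(X) - 1$.
\end{proposition}

The main step is the following lemma.

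\begin{lemma}
\label{lem:rank}
Let $v$ be the largest element of a nonempty admissible set $X$ and let
$Y = \{u \in X : \mu(\bar{v}) \cdot \bar{u} = 0\}$. Then
$\rk(Y) = \rk(X) - 1$.
\end{lemma}

\begin{proof}
Since $\mu(\bar{v}) \cdot \bar{v} = 1$, the span of $Y$ does not contain
$\bar{v}$. So we only need to show that $\rk(Y) \ge \rk(X) - 1$. Let
$\sigma$ be a witness for $X$, and put $U = U_\sigma$ and $d = \dim U$.

Suppose first that $v$ has color greater than $1$. By (b), the set $Y$
contains a copy of every positive root in
$U_{\sigma \cup \{v\}} = U \cap \mu(\bar{v})^\perp$. Lemma
\ref{lem:span} then gives $\rk(Y) \ge d - 1 \ge \rk(X) - 1$.

Suppose now that $v$ has color $1$. Dropping colors from the notation,
we see that $X$ consists of the first $p$ positive roots
$\beta_1 < \cdots < \beta_p$ lying in $U$, for some $p$, and that
$v = \beta_p$. By Lemma \ref{lem:span}, the root system $\Phi \cap U$
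spans $U$. For $0 \le k \le p$, let $D_k$ be the set of vectors in $U$
having nonpositive inner product with $\beta_1,\dots,\beta_k$ and
nonnegative inner product with the other positive roots in $U$.

The orthogonal projection $\pi$ onto $U$ does not change inner products
with roots in $U$. Hence, if $\beta_k = \rho_i$, it maps the interiors
of $C_{i-1}$ and $C_i$ into those of $D_{k-1}$ and $D_k$, respectively.
It follows that $D_0,\dots,D_p$ are chambers of $\Phi \cap U$, and only
$\beta_k^\perp$ separates $D_{k-1}$ from $D_k$. Thus the step from
$D_{k-1}$ to $D_k$ keeps $d-1$ rays, all orthogonal to $\beta_k$, and
replaces the remaining ray by its mirror image.

We claim that the new ray is spanned by $\pi (\gamma \mu(\beta_k))$.
Indeed, by Lemma \ref{lem:mu} the vector $z = \pi (\mu(\beta_k))$ lies
in $D_{k-1}$ and satisfies $z \cdot \beta_k = 1$. Its orthogonal
complement in $U$ is $U_{\sigma \cup \{\beta_k\}}$, which is spanned by
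roots by Lemma \ref{lem:span}. The line $\RR z$ is therefore an
intersection of reflecting hyperplanes of $\Phi \cap U$, and so it meets
$D_{k-1}$ in a face. Hence $z$ spans the ray of $D_{k-1}$ which is
replaced. Its mirror image is $\pi (\gamma \mu(\beta_k))$ by Lemma
\ref{lem:mu} (ii), as claimed.

Let $K$ be the set of those $k \in \{1,\dots,p\}$ for which the ray
introduced at step $k$ is kept at all later steps. Clearly $p \in K$.
This accounts for $|K|$ rays of $D_p$. The other $d - |K|$ rays of $D_p$
are kept at every step, so they are orthogonal to all of $X$. As they
are linearly independent, we get $\rk(X) \le |K|$.

If $k \in K$ and $k < l \le p$, then the ray introduced at step $k$ is
kept at step $l$. By the claim and Lemma \ref{lem:mu} (iii),
\[ \mu(\beta_l) \cdot \beta_k
   = - \gamma \mu(\beta_k) \cdot \beta_l = 0. \]
So the matrix $(\mu(\beta_l) \cdot \beta_k)_{k, l \in K}$ is triangular
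with ones on the diagonal, and the roots $\beta_k$ with $k \in K$ are
linearly independent. Taking $l = p$ shows that all of them except
$\beta_p$ lie in $Y$. Hence $\rk(Y) \ge |K| - 1 \ge \rk(X) - 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $|X|$, the case $X = \emptyset$ being trivial. Let
$\sigma$ be a witness for $X$, let $v$ and $Y$ be as in Lemma
\ref{lem:rank}, and put $X' = X \setminus \{v\}$ and $r = \rk(X)$. The
deletion of $v$ from $\Delta_X$ is $\Delta_{X'}$ and, by Lemma
\ref{lem:compatible}, the link of $v$ is $\Delta_Y$. The sets $X'$ and
$Y$ are admissible, with witnesses $\sigma$ and $\sigma \cup \{v\}$,
respectively. By induction, the deletion and the link are vertex
decomposable, and their facets have $\rk(X')$ and $\rk(Y) = r-1$
elements, respectively.

It remains to show that every facet of $\Delta_X$ has $r$ elements. This
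holds for the facets containing $v$. If $\rk(X') = r$, it holds for the
others too. If $\rk(X') = r-1$, then $X'$ has the same span as its
subset $Y$. This span is orthogonal to $\mu(\bar{v})$, so $X' = Y$ and
every facet contains $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{pre1}, it is enough to show that the complexes in (i)
and (ii) are vertex decomposable of dimension $n-1$. This is clear for
$m=0$. Deleting vertices from a join amounts to deleting them from its
factors, so we may also assume that $\Phi$ is irreducible.

Each of these complexes is obtained from $\Delta$ by deleting a set $B$
of vertices. In case (ii), $B$ consists of $-\Pi$ and at most $m-1$
other vertices. In case (i), if $B$ is nonempty, Lemma
\ref{lem:compatible} lets us move one of its elements into $-\Pi$ by a
power of the automorphism $\rR_m$. In both cases we may thus assume that
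$B$ has at most $m-1$ elements outside $-\Pi$, so that it misses some
color $j \in \{1,\dots,m\}$.

Since $\rR_m^{j-1}$ maps color $1$ onto color $j$, the set
$X = \rR_m^{1-j} (\Phi^m_{\ge -1} \setminus B)$ contains all vertices of
color $1$. It is therefore admissible of rank $n$. Our complex is
isomorphic to $\Delta_X$, and Proposition \ref{prop:main} completes the
proof.
\end{proof}

\begin{remark}
The face $\{\beta_k : k \in K\}$ in the proof of Lemma \ref{lem:rank}
has precedents. If the gallery $D_0,\dots,D_p$ is encoded as a word in
the simple reflections of $\Phi \cap U$, then $K$ marks the last
occurrence of each letter. This is the rule by which N. Reading
\cite{Re} assigns a cluster to a Coxeter-sortable element. When $X$
consists of all positive roots in $U$, compare also the
lexicographically last facet of \cite[Section 3.2]{ABMW}.
\end{remark}

\end{document}
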